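# Unitary ensembles with a pole at the hard edge, without steepest descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atkin, Claeys and Mezzadri described the double scaling limits of unitary ensembles with a pole of order $k$ at the hard edge in terms of a Painlevé III hierarchy. We give an elementary proof of their theorems on the kernel, the partition functions and the Painlevé transcendent. The pole changes the norm on the space of weighted polynomials, but not the space itself, and all the resulting norms are uniformly equivalent. The kernel limit and the solvability of the model Riemann–Hilbert problem then follow from the Riesz representation theorem.

## 1. Introduction

### 1.1 The theorem

Fix $\alpha>-1$ and an integer $k\ge1$. Let $K_n(x,y;t)$ be the correlation kernel of the $n$-point orthogonal polynomial ensemble with weight $x^\alpha e^{-n(V(x)+(t/x)^k)}$ on $(0,\infty)$. We assume:

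**(H)** $V$ is locally Lipschitz on $[0,\infty)$ and analytic at $0$, and $V(x)/\log x\to\infty$ as $x\to\infty$. Its equilibrium measure $\mu$ has a density $\varrho$ with $\sqrt x\varrho(x)$ bounded. Near $0$, $\sqrt x\varrho(x)$ is analytic, with value $\sqrt c/2\pi>0$ at $0$.

The one-cut regular potentials of [1] have $\varrho=\frac{h(x)}{2\pi}\sqrt{(b-x)/x}$ and satisfy (H) with $c=bh(0)^2$. For $V(x)=x$ we have $c=4$.

Let $Z_n^L(t)$ and $Z_n^G(t)$ be the partition functions, that is, the $n\times n$ Hankel determinants, of the weights
$$x^\alpha e^{-n(x+(t/x)^k)}\ \text{ on }(0,\infty),\qquad |x|^{2\alpha}e^{-\frac n2(x^2+(t/x^2)^k)}\ \text{ on }\mathbb R\quad(\alpha>-\tfrac12).$$

**The model problem of [1].** Let $\Sigma_2=(-\infty,0)$, and let $\Sigma_1,\Sigma_3$ be rays from $0$ in the upper and lower half-planes. Orient all three outwards. They bound sectors $\Omega_1\supset(0,\infty)$, $\Omega_2$ (upper) and $\Omega_3$ (lower). Put
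$$H_1=I,\quad H_2=\begin{pmatrix}1&0\\-e^{\pi i\alpha}&1\end{pmatrix},\quad H_3=\begin{pmatrix}1&0\\e^{-\pi i\alpha}&1\end{pmatrix},\quad N_0=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}.$$
For $s>0$ one seeks a $2\times2$ matrix $\Psi(z;s)$ such that:

- (a) $\Psi$ is analytic off the closed rays.
- (b) $\Psi_+=\Psi_-J$, where $J=H_2,\ \left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),\ H_3^{-1}$ on $\Sigma_1,\Sigma_2,\Sigma_3$ respectively.
- (c) $\Psi=(I+\Psi_1z^{-1}+O(z^{-2}))z^{-\sigma_3/4}N_0e^{\sqrt z\sigma_3}$ as $z\to\infty$.
- (d) $\Psi=\Psi_0(I+O(z))e^{-(-s/z)^k\sigma_3}z^{\alpha\sigma_3/2}H_j$ as $z\to0$ in $\Omega_j$.

Define $r(s)=r_\alpha(s)=i(\Psi_1)_{12}$, and $(\psi_1,\psi_2)^T=\Psi_+\,(1,-e^{-\pi i\alpha})^T$ on $\Sigma_2$.

**Theorem.**

**A. Existence.** The model problem has a unique solution for each $s>0$. It is analytic in $s$, and $r(s)\to r(0):=(1-4\alpha^2)/8$ as $s\to0$.

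**B. Kernel.** Assume (H), and let $2^{-1/k}c\,n^{2+1/k}t\to s>0$. Then, locally uniformly in $u,v,s>0$,
$$\frac1{cn^2}K_n\Big(\frac u{cn^2},\frac v{cn^2};t\Big)\to e^{\pi i\alpha}\,\frac{\psi_1(-u)\psi_2(-v)-\psi_1(-v)\psi_2(-u)}{2\pi i\,(u-v)}.$$
As $s\to0$ the right side tends to the Bessel kernel.

**C. Partition functions.** Put $\mathcal D_\alpha(s)=\frac12\int_0^s(r_\alpha(0)-r_\alpha(\xi))\frac{d\xi}\xi$. Uniformly for bounded $s$,
$$\log\frac{Z^L_n(t)}{Z^L_n(0)}=\mathcal D_\alpha(s)+O(n^{-1}),\qquad s=4\cdot2^{-1/k}n^{2+1/k}t,$$
$$\log\frac{Z^G_n(t)}{Z^G_n(0)}=\mathcal D_{\alpha-1/2}(s)+\mathcal D_{\alpha+1/2}(s)+O(n^{-1}),\qquad s=2^{-2/k}n^{2+1/k}t.$$

**D. Hierarchy.** Let $y(x)=-2\frac d{dx}r(x^2)$. There are real analytic functions $\mathsf u$ and $\ell_1=y,\ell_2,\dots,\ell_k$ on $(0,\infty)$ which, with $\ell_0=x/2$ and $\ell_{k+1}=0$, satisfy
$$\sum_{q=0}^p\Big(\ell_{k-p+q+1}\ell_{k-q}-(\ell_{k-p+q}\ell_{k-q})''+3\ell_{k-p+q}'\ell_{k-q}'-4\mathsf u\,\ell_{k-p+q}\ell_{k-q}\Big)=\tau_p\tag{1.1}$$
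for $0\le p\le k$. Here $\tau_0=4^{2k+1}k^2$, $\tau_k=-(-4)^{k+1}\alpha k$, and the other $\tau_p$ vanish. With $\gamma_j=4^{-j}\binom{2j}j$,
$$y(x)=-\frac{4k}{2k-1}(2k\gamma_k)^{\frac2{2k+1}}x^{\frac{2k-1}{2k+1}}+O\big(x^{-\frac1{2k+1}}\big),\qquad x\to\infty.\tag{1.2}$$
As $x\to0$, $|y|\asymp x^{2k-1}+x^{2\alpha+1}$ if $\alpha\ne k-1$, and $|y|\asymp x^{2k-1}\log(1/x)$ if $\alpha=k-1$.

This contains all four main results listed in [1, §1.2]. The constant in (1.2) is that of [1], simplified. The supplementary result of [1] that the limit kernel degenerates to the Airy kernel is neither used nor reproved here.

The statement corrects three slips in the arXiv version of [1].

1. The scaling variable in C must include $c=4$, and in the Gaussian case $n$ must also be replaced by $n/2$.
2. The kernel printed there has the opposite sign. At $s=0$ it would be minus the Bessel kernel.
3. The logarithm at $\alpha=k-1$ is missing there.

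### 1.2 Previous work and what is new

For $k=1$, Chen and Its [2] found Painlevé III at finite $n$. The limits for $k=1$ are due to Brightmore, Mezzadri and Mo [3] and to Xu, Dai and Zhao [4]. The general theorem is from [1]; see also Dai, Xu and Zhang [5].

All proofs of the general theorem known to me use Deift–Zhou steepest descent, as does the recent study of other hard-edge deformations by Molag, Silva and Zhang [6]. The proof in [1] needs three asymptotic Riemann–Hilbert analyses ($n\to\infty$, $s\to\infty$, $s\to0$) and four local parametrices. It also needs a vanishing lemma with Fredholm index theory, and the subleading term of the Airy parametrix. The theory of multiplicative deformations [7] offers a route to convergence, but takes universality of the undeformed ensemble as input.

The proof below uses none of this, and does not assume Bessel universality for $V$. Beyond basic complex analysis and Hilbert space theory, its inputs are the Euler–Lagrange conditions for $\mu$, standard identities for orthogonal polynomials, and classical facts about Bessel functions and Laguerre polynomials. It also gives slightly more. Part B allows several cuts, singular points and non-analytic $V$ away from $0$, and (1.2) improves the error $O(1)$ of [1].

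Several ideas are borrowed:

- Normal families of entire functions were used for universality by Lubinsky and by Levin and Lubinsky [8]. See [9] for a direct approach to normal matrices.
- Discretising $\mu$ is standard in weighted approximation [10].
- Formula (3.5) is the dressing of Its, Izergin, Korepin and Slavnov [11]; compare [7, 12].
- Section 5.1 is the Lax pair computation of [1], repeated for completeness.
- Section 5.3 uses the electrostatics of zeros of Stieltjes and Ismail [13].

## 2. Convergence of the polynomial spaces

For $s\ge0$ and $u>0$ put
$$\chi_s(u)=e^{-2(s/u)^k},\qquad w_s=u^\alpha\chi_s,\qquad (F,G)_s=\int_0^\infty FG\,w_s\,du,\qquad \|F\|_s^2=(F,\bar F)_s.$$
Write $L^2=L^2((0,\infty),u^\alpha du)$ and $\|\cdot\|=\|\cdot\|_0$. For a polynomial $P$ set $P^\sharp(u)=(Pe^{-nV/2})(u/cn^2)$, and let
$$\mathcal H_n=\{P^\sharp:\deg P<n\}\subset L^2.$$
This space does not depend on $t$. If $s=2^{-1/k}cn^{2+1/k}t$ and $x=u/cn^2$, then $n(t/x)^k=2(s/u)^k$. Therefore
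$$\frac1{cn^2}K_n\Big(\frac u{cn^2},\frac v{cn^2};t\Big)=\sqrt{w_s(u)w_s(v)}\;\mathcal K_{n,s}(u,v),\tag{2.1}$$
where $\mathcal K_{n,s}$ is the reproducing kernel of $\mathcal H_n$ for $(\cdot,\cdot)_s$. All our spaces are invariant under complex conjugation, so we may use bilinear forms in the Riesz theorem.

Let $\mathcal H$ be the space of entire functions $F\in L^2$ such that
$$|F(\zeta^2)|\le C(1+|\zeta|)^Me^{|\operatorname{Im}\zeta|}\qquad(\zeta\in\mathbb C)$$
for some $C$ and $M$. Let $\mathcal S\subset\mathcal H$ consist of the functions having such a bound for every $M<0$.

The subspace $\mathcal S$ is dense in $\mathcal H$. Indeed, let $\phi(\zeta^2)$ be the Fourier transform of a smooth even bump function of integral $1$ supported in $[-1,1]$. Then $F((1-\epsilon)^2u)\phi(\epsilon^2u)$ lies in $\mathcal S$ and tends to $F$ in $L^2$ as $\epsilon\to0$.

### 2.1 Two facts about the potential

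Let $U(z)=\int\log|z-y|\,d\mu(y)$. By (H), $\mu(I)\le C|I|^{1/2}$ for all intervals $I$. Hence
$$\int\log\Big(1+\frac\epsilon{|z-y|}\Big)d\mu(y)\le C\sqrt\epsilon\qquad(z\in\mathbb C,\ \epsilon>0).\tag{2.2}$$
In particular $U$ is Hölder continuous with exponent $1/2$. The support of $\mu$ is compact. After adding a constant to $V$, the Euler–Lagrange conditions [10, Theorem I.1.3] say that $U\le V/2$ on $[0,\infty)$, with equality on $\operatorname{supp}\mu$.

By (H), $f(x)=(\pi\mu[0,x])^2$ extends analytically near $0$, with $f(z)=cz+O(z^2)$. Fix a small $\delta$ such that $V$ and $f$ are analytic, and $|f'-c|\le c/2$, on $|z|\le\delta$. In the upper half-disc we have $\int\log(z-y)\,d\mu(y)=V/2+i\pi-i\sqrt f$, because the two sides have the same boundary values on $(0,\delta)$. Taking real parts and using symmetry,
$$U(z)-\tfrac12\operatorname{Re}V(z)=\big|\operatorname{Im}\sqrt{f(z)}\big|,\qquad|z|\le\delta.\tag{2.3}$$

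### 2.2 Compactness and approximation

In both of the next two lemmas, estimates that are accurate only up to a power of $n$ suffice.

**Lemma 1.** If $F_n\in\mathcal H_n$ and $\|F_n\|\le1$ along a sequence $n\to\infty$, then a subsequence converges to some $F\in\mathcal H$, locally uniformly in $\mathbb C$ and weakly in $L^2$.

*Proof.* Write $F_n=P^\sharp$. Let $M$ be the maximum of $|P|e^{-nV/2}$ on $\operatorname{supp}\mu$, attained at $x_0$. The maximum principle gives $|P|\le Me^{nU}$ in $\mathbb C$. By Hölder continuity, $|P(z)|\le C|P(x_0)|$ for $|z-x_0|\le n^{-2}$. Cauchy's estimate and the Lipschitz bound on $V$ then give $|P|e^{-nV/2}\ge M/4$ on $[x_0,x_0+\epsilon n^{-2}]$, for a fixed $\epsilon>0$.

In the variable $u$ this is an interval of fixed length inside $[0,Cn^2]$. Since $\alpha>-1$, its measure under $u^\alpha du$ is at least $n^{-2}/C$. Thus $M\le Cn$.

Define the even analytic function
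$$g(\zeta)=(Pe^{-nV/2})\big(f^{-1}(\zeta^2/n^2)\big),\qquad|\zeta|\le R:=n\sqrt{c\delta}/2.$$
By (2.3), $|g(\zeta)|\le Cn\,e^{|\operatorname{Im}\zeta|}$. A change of variable gives $\int_0^R|g|^2\zeta^{2\alpha+1}d\zeta\le C$.

Fix an integer $m\ge\alpha+1$. The function $g(\zeta)\zeta^m(\zeta+i)^{-m-1}e^{i\zeta}$ is bounded in $L^2((-R,R),d\zeta)$ and bounded on the upper semicircle $|\zeta|=R$, uniformly in $n$. Cauchy's formula in the half-disc, the Cauchy–Schwarz inequality and evenness give
$$|\zeta^mg(\zeta)|\le C(1+|\zeta|)^{m+1}e^{|\operatorname{Im}\zeta|}\big(1+|\operatorname{Im}\zeta|^{-1/2}\big),\qquad|\zeta|\le R/2.$$
Averaging over unit discs removes the last factor. The maximum principle on $|\zeta|\le1$ lets us divide by $\zeta^m$. Hence
$$|g(\zeta)|\le C(1+|\zeta|)e^{|\operatorname{Im}\zeta|},\qquad|\zeta|\le R/2-1.$$
Finally, $F_n(u)=g(\zeta)$ with $\zeta^2=n^2f(u/cn^2)\to u$. Montel's theorem and Fatou's lemma finish the proof. ∎

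**Lemma 2.** Every $F$ in the $L^2$-closure of $\mathcal S$ is an $L^2$-limit of functions $F_n\in\mathcal H_n$.

*Proof.* By a diagonal argument we may assume $F\in\mathcal S$. Choose $x_j\in\operatorname{supp}\mu$ with $\mu[0,x_j]=j/n$, and put $Q(z)=\prod_{j=1}^n(z-x_j)$.

The function $y\mapsto\log\max(|z-y|,n^{-2})$ has variation $O(\log n)$ on the convex hull of $\operatorname{supp}\mu$, uniformly in $z$. By (2.2), its $\mu$-integral is $U(z)+O(1/n)$. So its sum over the $x_j$ is $nU(z)+O(\log n)$. This gives
$$|Q|\le n^Ce^{nU}\ \text{ everywhere},\qquad|Q|\ge n^{-C}e^{nU}\ \text{ on }|z|=\rho,$$
where $\rho\in[\delta/2,\delta]$ is chosen at distance at least $n^{-2}$ from every $x_j$.

Let $G(z)=F(n^2f(z))e^{nV(z)/2}$. By (2.3) and the definition of $\mathcal S$, we have $G/Q=O(n^{-M})$ on $|z|=\rho$ for every $M$. Hermite's interpolation formula
$$P(x)=\frac1{2\pi i}\oint_{|z|=\rho}\frac{G(z)}{Q(z)}\,\frac{Q(z)-Q(x)}{z-x}\,dz$$
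defines a polynomial of degree less than $n$. For $x>0$, $x\ne\rho$,
$$P(x)-G(x)\mathbf 1_{x<\rho}=-\frac{Q(x)}{2\pi i}\oint_{|z|=\rho}\frac{G(z)\,dz}{Q(z)(z-x)}.$$
Since $U\le V/2$, the right side times $e^{-nV(x)/2}$ is at most
$$O(n^{-M})\,e^{U(x)-V(x)/2}\big(1+|x-\rho|^{-1/4}\big)$$
for every $M$. After rescaling, this tends to $0$ in $L^2$. The main term of $P^\sharp$ is $F(n^2f(u/cn^2))\mathbf 1_{u<\rho cn^2}$. It tends to $F$ in $L^2$ by dominated convergence, because $n^2f(u/cn^2)\ge u/2$. ∎

Together the two lemmas show that $\mathcal H$ is closed in $L^2$, and that the convergence in Lemma 2 is also locally uniform. They also show that point evaluations are bounded on $\mathcal H$ and on $\mathcal H_n$, uniformly on compact sets and for large $n$.

### 2.3 Switching on the pole

**Lemma 3.** For each $S>0$ there is a constant $C$ such that $\|F\|_s\le\|F\|\le C\|F\|_s$ for all $s\in[0,S]$ and all $F$ in $\mathcal H$ or in any $\mathcal H_n$.

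*Proof.* By monotonicity and Lemma 2, it suffices to treat $s=S$ and the spaces $\mathcal H_n$. These are finite-dimensional, so a failure would give $F_n\in\mathcal H_n$ with $\|F_n\|=1$ and $\|F_n\|_S\to0$ along a sequence $n\to\infty$.

The limit provided by Lemma 1 is then zero, so $\int_0^1|F_n|^2u^\alpha du\to0$ along a subsequence. Also $\int_1^\infty|F_n|^2u^\alpha du\le\|F_n\|_S^2/\chi_S(1)\to0$. This contradicts $\|F_n\|=1$. ∎

In particular $\mathcal H$ has a reproducing kernel $\mathcal K_s$ for $(\cdot,\cdot)_s$.

**Proposition 4.** Let $s_n\to s\ge0$.

1. If $v_n\to v$, then $\mathcal K_{n,s_n}(\cdot,v_n)\to\mathcal K_s(\cdot,v)$ locally uniformly.
2. Let $g_n\to g$ in $L^2$. Define $h_n\in\mathcal H_n$ by $(F,h_n)_{s_n}=(F,g_n)_0$ for all $F\in\mathcal H_n$. Define $h\in\mathcal H$ by $(F,h)_s=(F,g)_0$ for all $F\in\mathcal H$. Then $h_n\to h$ weakly.

*Proof.* In both cases we are representing uniformly bounded functionals, so the representers are bounded in $L^2$ by Lemma 3. Take a subsequential limit as in Lemma 1. Given $F\in\mathcal H$, test against the $F_n\to F$ of Lemma 2. Since $\chi_{s_n}F_n\to\chi_sF$ in $L^2$ and $F_n(v_n)\to F(v)$, the limit represents the limiting functional on $\mathcal H$. This determines it uniquely. ∎

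The sequences $s_n$ and $v_n$ were arbitrary. So $\mathcal K_s(u,v)$ is jointly continuous, and $\mathcal K_{n,s}\to\mathcal K_s$ locally uniformly on $\mathbb C^2\times[0,\infty)$. By (2.1) this proves universality. It remains to express $\mathcal K_s$ through $\Psi$.

## 3. The model problem: proof of A and B

Put $\lambda=-z$, and write
$$\Psi(z)=Y(\lambda)\,e^{-(s/\lambda)^k\sigma_3}z^{\alpha\sigma_3/2}H_j\quad(z\in\Omega_j).$$
Let $\mathbf A,\mathbf B$ be the columns of $Y$. Multiplying out the jumps shows that (a) and (b) are equivalent to $Y$ being analytic off $[0,\infty)$ with
$$\mathbf A_+=\mathbf A_-,\qquad\mathbf B_+-\mathbf B_-=-w_s\mathbf A\qquad\text{on }(0,\infty),\tag{3.1}$$
where $+$ is the upper side. Condition (d) says that $Y(\lambda)=Y(0)+O(\lambda)$.

For any solution, $\mathbf A$ is entire. Liouville's theorem gives $\det Y=1$ and uniqueness. From (c) we get, for $|\lambda|\ge1$ and $j=1,2$,
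$$|A_j|\le C|\lambda|^{-\frac\alpha2+\frac{2j-3}4}e^{|\operatorname{Im}\sqrt\lambda|},\qquad|B_j|\le C|\lambda|^{\frac\alpha2+\frac{2j-3}4}e^{-|\operatorname{Im}\sqrt\lambda|}.\tag{3.2}$$

For $s=0$ we use the classical Bessel matrix [14]
$$\Psi^0(z)=\begin{pmatrix}1&0\\\frac i8(4\alpha^2+3)&1\end{pmatrix}\pi^{\sigma_3/2}\begin{pmatrix}I_\alpha(\sqrt z)&\frac i\pi K_\alpha(\sqrt z)\\\pi i\sqrt zI_\alpha'(\sqrt z)&-\sqrt zK_\alpha'(\sqrt z)\end{pmatrix}H_j.$$
By the connection formulas and Hankel's expansions, it has determinant $1$ and satisfies (a)–(c) with $r=(1-4\alpha^2)/8$. The corresponding $Y^0=(\mathbf a,\mathbf b)$ therefore satisfies (3.1) and (3.2) with $s=0$. The Bessel power series show that $\mathbf a$ is entire, with $a_1(\lambda)=\sqrt\pi\lambda^{-\alpha/2}J_\alpha(\sqrt\lambda)$. They also show that $\mathbf b=\mathbf e+\gamma\,\mathbf a$, where $\mathbf e$ is entire and $\gamma$ is a multiple of $z^\alpha$ or of $z^\alpha\log z$.

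**Lemma 5.** If $Y$ comes from a solution with $s>0$, or if $Y=Y^0$ and $s=0$, then
$$\mathcal K_s(u,v)=\frac{\det(\mathbf A(u),\mathbf A(v))}{2\pi i(u-v)}.\tag{3.3}$$

*Proof.* Fix $v\notin[0,\infty)$, and call the right side $\kappa(u)$. By (3.2), $\kappa\in\mathcal H$. For $F\in\mathcal S$, the function $F(\lambda)\det(\mathbf A(v),\mathbf B(\lambda))$ decays rapidly at infinity, is $o(1/\lambda)$ at $0$, and equals $F(v)$ at $v$. Its jump on $(0,\infty)$ is $Fw_s\det(\mathbf A,\mathbf A(v))$. Cauchy's formula gives $F(v)=(F,\kappa)_s$. Now use the density of $\mathcal S$ and continuity in $v$. ∎

**Construction of the solution.** Since $1-\chi_s\le C/(1+u)$, (3.2) gives $(1-\chi_s)a_j\in L^2$. By Lemma 3 and the Riesz theorem there are unique $h_1,h_2\in\mathcal H$ with
$$(F,h_j)_s=(F,(1-\chi_s)a_j)_0\qquad(F\in\mathcal H).\tag{3.4}$$
Define $\mathbf A=\mathbf a+\mathbf h$, the row vector $\mathbf a^\perp=(-a_2,a_1)$, and
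$$R(\lambda)=I+\frac1{2\pi i}\int_0^\infty\frac{\mathbf A(u)\mathbf a^\perp(u)(1-\chi_s(u))u^\alpha}{u-\lambda}\,du,\qquad Y=RY^0.\tag{3.5}$$
The numerator is integrable against $du/(1+u)$, since $\mathbf A/(1+u)$ and $(1-\chi_s)\mathbf a$ lie in $L^2$.

*Conditions (a) and (b).* Equation (3.4) can be rewritten as $(F,h_j)_0=(F,(1-\chi_s)A_j)_0$. Taking $F=\mathcal K_0(\cdot,\lambda)$ and using Lemma 5 gives $R\mathbf a=\mathbf A$. So $\mathbf A$ is the first column of $Y$. Since $\mathbf a^\perp\mathbf b=1$, the second column $\mathbf B=R\mathbf b$ has jump
$$(R_+-R_-)\mathbf b_++R_-(\mathbf b_+-\mathbf b_-)=(1-\chi_s)u^\alpha\mathbf A-u^\alpha\mathbf A=-w_s\mathbf A.$$

*Condition (d).* Near $0$ the numerator in (3.5) is $u^\alpha$ times a smooth function, so $R=o(1/\lambda)$. Hence $\mathbf B=R\mathbf e+\gamma\mathbf A=o(1/\lambda)$. It follows that
$$\mathbf B(\lambda)+\frac1{2\pi i}\int_0^1\frac{w_s\mathbf A}{u-\lambda}\,du$$
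has a removable singularity at $0$. Since $w_s$ is smooth and vanishes to infinite order at $0$, both $Y$ and $Y'$ are bounded there. This gives (d).

*Condition (c).* The matrix $X=\Psi(\Psi^0)^{-1}$ has no jumps, so it is analytic for $\lambda\ne0$. We have $X=RT$, where $T=Y^0e^{-(s/\lambda)^k\sigma_3}(Y^0)^{-1}$. By (3.2) for $Y^0$,
$$T=I+O(|\lambda|^{-1/2}),\qquad T_{12}=O(|\lambda|^{-3/2}).$$
For $u\ge0$ we have the elementary area estimate
$$\frac1{L^2}\iint_{|\lambda|<L}\frac{d^2\lambda}{|u-\lambda|}\le\frac C{u+L}.\tag{3.6}$$
By dominated convergence, the mean of $|X-I|$ over $L/2<|\lambda|<L$ tends to $0$ as $L\to\infty$. So the Laurent series of $X-I$ contains only negative powers, and $\Psi=X\Psi^0$ satisfies (c).

Letting $\lambda\to-\infty$ in $\lambda X_{12}=\lambda R_{11}T_{12}+\lambda R_{12}T_{22}$ gives
$$r(s)-r(0)=\frac1{2\pi}\int_0^\infty A_1a_1(1-\chi_s)\,u^\alpha du.\tag{3.7}$$

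*Dependence on $s$.* As $s\to0$, $\|h_1\|\le C\|(1-\chi_s)a_1\|\to0$, so $r(s)\to r(0)$.

The map $s\mapsto(1+u)(1-\chi_s)\in L^\infty$ is analytic where $\operatorname{Re}s^k>0$. The operator in (3.4) is invertible for $s>0$, hence also for nearby complex $s$. So the construction is analytic in $s$ near $(0,\infty)$, with locally uniform bounds. In particular the expansions at $0$ and $\infty$ may be differentiated in $s$. This proves A.

The definition of $\psi_j$ gives $\psi_j(-u)=e^{-\pi i\alpha/2}\sqrt{w_s(u)}\,A_j(u)$. Part B now follows from (2.1), Proposition 4 and Lemma 5. For its last assertion, note that $(uv)^{\alpha/2}\mathcal K_0(u,v)$ is the Bessel kernel, by (3.3). ∎

## 4. Partition functions: proof of C

We obtain the rate $O(1/n)$ by comparing size $n$ with size $n+1$ and telescoping.

Let $\langle p,q\rangle=\int_0^\infty pq\,x^\alpha e^{-x}dx$, with norm $|\cdot|_*$. Let $p_n=L_n^{(\alpha)}/|L_n^{(\alpha)}|_*$ be the orthonormal Laguerre polynomials; here $|L_n^{(\alpha)}|_*^2=\Gamma(n+\alpha+1)/n!$. The classical identities $xL_n'=nL_n-(n+\alpha)L_{n-1}$ and $L_n'=-\sum_{j<n}L_j$ give
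$$xp_n'=np_n-\sqrt{n(n+\alpha)}\,p_{n-1},\qquad|p_n'|_*^2=\frac n{\alpha+1}.\tag{4.1}$$

Put $\hat p(u)=\sqrt\pi(4n)^{-\alpha/2}p(u/4n)e^{-u/8n}$. Then $(\hat p,\hat q)_0=4\pi n\langle p,q\rangle$. The polynomials of degree less than $n$ map onto the space $\mathcal H_n$ for $V(x)=x$.

We use two classical facts [15, Theorems 8.1.3 and 7.6.4]:

- $n^{-\alpha}L_n^{(\alpha)}(z/n)\to z^{-\alpha/2}J_\alpha(2\sqrt z)$ locally uniformly.
- For fixed $M$, $|L_n^{(\alpha)}(x)|\le C_Mx^{-\alpha/2-1/4}n^{\alpha/2-1/4}$ on $1/(4n)\le x\le M$.

They say that $\hat p_n\to a_1$ locally uniformly, and that $\hat p_n^2u^\alpha\le C_Mu^{-1/2}$ for $1\le u\le4nM$. By normalisation, $\int_{4nM}^\infty\hat p_n^2u^{\alpha-1}du\le\pi/M$. Since $M$ is arbitrary,
$$\hat p_n/\sqrt{1+u}\to a_1/\sqrt{1+u}\quad\text{in }L^2.\tag{4.2}$$

**Two exact identities.** Let $D_n(\tau)$ be the logarithm of the ratio of the $n\times n$ Hankel determinants of $x^\alpha e^{-x}\chi_\tau(x)$ and $x^\alpha e^{-x}$. Rescaling shows that, with $s$ as in C,
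$$\log\big(Z_n^L(t)/Z_n^L(0)\big)=d_n(s):=D_n(s/4n).$$

Put $\eta=1-\chi_\tau$. Let $P_n=p_n+E_n$, with $\deg E_n<n$, be the orthogonal polynomial for the perturbed weight. Orthogonality means
$$\langle\chi_\tau E_n,q\rangle=\langle\eta p_n,q\rangle\qquad(\deg q<n).\tag{4.3}$$
Set $I_n(\tau)=\langle\eta P_n,p_n\rangle$. A ratio of consecutive Hankel determinants is the squared norm of the monic orthogonal polynomial. Hence
$$e^{D_{n+1}-D_n}=\langle\chi_\tau P_n,P_n\rangle=\langle\chi_\tau P_n,p_n\rangle=1-I_n.\tag{4.4}$$

Substituting $x_j=\tau\xi_j$ in the $n$-fold integral for the determinant gives $\tau D_n'=n(n+\alpha)-\mathbb E_\tau\sum x_j$. Here $\mathbb E_\tau$ is expectation in the perturbed ensemble, and $n(n+\alpha)=\mathbb E_0\sum x_j$. By Heine's formula, $-\mathbb E_\tau\sum x_j$ is the coefficient of $x^{n-1}$ in the monic multiple of $P_n$.

The leading coefficients of $p_{n-1}$ and $p_n$ have ratio $-\sqrt{n(n+\alpha)}$. Using $\langle\chi_\tau P_n,p_{n-1}\rangle=0$ and (4.1), we get
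$$\tau D_n'=-\sqrt{n(n+\alpha)}\,\langle P_n,p_{n-1}\rangle=-nI_n+\langle\eta P_n,xp_n'\rangle.\tag{4.5}$$

**Estimates.** Everything below is uniform for $0<\tau\le S/4n$, with $S$ fixed. In this range $\eta+|x\eta'|\le C/(1+nx)$.

By (4.2), $\langle p_n,p_n/(1+nx)\rangle=O(1/n)$. By (4.3) and Lemma 3, $|E_n|_*\le C|\eta p_n|_*=O(n^{-1/2})$. Since $\partial_\tau P_n$ has degree less than $n$, differentiating (4.4) gives $\tau I_n'=-\langle x\eta'P_n,P_n\rangle$. Therefore
$$I_n=O(1/n),\qquad\tau I_n'=O(1/n).\tag{4.6}$$

The last term of (4.5) is also $O(1/n)$. Indeed, $|\langle\eta E_n,xp_n'\rangle|\le Cn^{-1}|E_n|_*|p_n'|_*=O(1/n)$ by (4.1), and integration by parts gives
$$\langle\eta p_n,xp_n'\rangle=-\tfrac12\big\langle p_n^2,\ (\alpha+1-x)\eta+x\eta'\big\rangle=O(1/n).$$
So (4.4) and (4.5) become
$$D_{n+1}-D_n=-I_n+O(n^{-2}),\qquad\tau D_n'=-nI_n+O(n^{-1}).\tag{4.7}$$

**Telescoping.** Let $\tau=s/(4(n+1))$. Integrate the second relation in (4.7) from $\tau$ to $s/4n$, using (4.6), and then apply the first:
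$$D_n(s/4n)-D_n(\tau)=-I_n(\tau)+O(n^{-2})=D_{n+1}(\tau)-D_n(\tau)+O(n^{-2}).$$
Thus $d_{n+1}(s)-d_n(s)=O(n^{-2})$. It follows that $d_n=d+O(1/n)$ uniformly on $[0,S]$, for a continuous function $d$ with $d(0)=0$.

To identify $d$, fix $s$ and take $\tau=s/4n$. By (4.2), (4.3) and Proposition 4, $\hat E_n$ tends weakly to the function $h_1$ of (3.4). By (3.7),
$$4\pi nI_n=\big((1-\chi_s)\hat p_n,\ \hat p_n+\hat E_n\big)_0\to2\pi(r(s)-r(0)).$$
By (4.7), $sd_n'(s)\to\frac12(r(0)-r(s))$ boundedly. Integrating over $[\epsilon,s]$ and letting $\epsilon\to0$ gives $d=\mathcal D_\alpha$.

**The Gaussian case.** The Hankel determinant of an even weight splits into an even and an odd block. Changing variable to $nx^2/2$ in each block gives
$$\log\frac{Z_n^G(t)}{Z_n^G(0)}=D^{(\alpha-1/2)}_{\lceil n/2\rceil}(\tau)+D^{(\alpha+1/2)}_{\lfloor n/2\rfloor}(\tau),\qquad\tau=2^{-1/k}(n/2)^{1+1/k}t.$$
For either block size $m$ we have $4m\tau=s(1+O(1/n))$, where $s=2^{-2/k}n^{2+1/k}t$. Since $sd_m'(s)$ is bounded, the Laguerre result applies to each block. This proves C. ∎

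## 5. The transcendent: proof of D

Parts A–C do not depend on this section.

### 5.1 The equations

Put $s=x^2$ and $v=r(x^2)/x$, and define
$$\Phi(z,x)=\begin{pmatrix}1&0\\v&1\end{pmatrix}(ix)^{\sigma_3/2}\Psi(x^2z;x^2)H_j^{-1},\qquad\mathcal A=\Phi_z\Phi^{-1},\qquad\mathcal B=\Phi_x\Phi^{-1}.$$
The jumps are constant, so $\mathcal A$ and $\mathcal B$ are analytic for $z\ne0$. Both are traceless. Write $b=\mathcal A_{12}$.

Near $0$ we have $\Phi=\tilde Ye^{\theta\sigma_3}$, where $\theta=\frac\alpha2\log z-(-z)^{-k}$ and $\tilde Y^{\pm1},\tilde Y_z,\tilde Y_x$ are bounded. So $\mathcal B$ is entire, and $\mathcal A=\theta_z\tilde Y\sigma_3\tilde Y^{-1}+O(1)$. With $G=-\Phi_{11}\Phi_{12}$, this gives
$$-\det\mathcal A=\theta_z^2+O(z^{-k-1}),\qquad b=2\theta_zG+O(1).\tag{5.1}$$

At infinity, $(ix)^{\sigma_3/2}\Psi(x^2z;x^2)=ME$, where
$$M=I+\frac1z\begin{pmatrix}\omega&v\\ *&-\omega\end{pmatrix}+O(z^{-2}),\qquad E=i^{\sigma_3/2}z^{-\sigma_3/4}N_0e^{x\sqrt z\sigma_3}.$$
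This expansion may be differentiated, since $\Psi=X\Psi^0$. With $\Lambda=\left(\begin{smallmatrix}0&1\\z&0\end{smallmatrix}\right)$ we have
$$E_xE^{-1}=\Lambda,\qquad E_zE^{-1}=\frac{2x\Lambda-\sigma_3}{4z},\qquad(M\Lambda M^{-1})_{12}=1+\frac{2\omega-v^2}z+O(z^{-2}).$$

Liouville's theorem gives $\mathcal B=\left(\begin{smallmatrix}0&1\\z-\mathsf u&0\end{smallmatrix}\right)$ for some function $\mathsf u(x)$. The vanishing of the $z^{-1}$ term of $\mathcal B_{12}$ gives $2\omega-v^2=-v_x$. Then $b=\frac x{2z}-\frac{(xv)_x}{2z^2}+O(z^{-3})$. By (5.1) the pole of $b$ at $0$ has order at most $k+1$, so
$$b=4\sum_{j=0}^k\ell_j(x)(4z)^{-j-1},\qquad\ell_0=x/2,\quad\ell_1=y.$$

The compatibility condition $\mathcal A_x-\mathcal B_z=[\mathcal B,\mathcal A]$ gives $\mathcal A_{11}=-b_x/2$ and $\mathcal A_{21}=(z-\mathsf u)b-b_{xx}/2$. The first relation in (5.1) becomes
$$4zb^2-(b^2)_{xx}+3b_x^2-4\mathsf ub^2=4k^2z^{-2k-2}+4(-1)^k\alpha k\,z^{-k-2}+O(z^{-k-1}).$$
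Comparing coefficients of $z^{p-2k-2}$ for $0\le p\le k$ gives (1.1).

### 5.2 Positivity and small $x$

By (3.4), $A_1$ is real on $\mathbb R$. The product $A_1B_1$ is $O(|\lambda|^{-1/2})$ at infinity and has jump $-w_sA_1^2$. Since $G(z)=-ix(A_1B_1)(-x^2z)$, Cauchy's formula gives
$$G(z)=\frac x{2\pi}\int_0^\infty\frac{A_1^2w_s\,du}{u+x^2z}.\tag{5.2}$$
Expanding this at $z=0$ and using (5.1),
$$b=\frac x{2z}-2k\sum_{j=0}^{k-1}m_j(-z)^{j-k-1},\qquad m_j=\frac{x^{2j+1}}{2\pi}\int_0^\infty\frac{A_1^2w_s}{u^{j+1}}\,du>0.\tag{5.3}$$
In particular
$$y(x)=-\frac{4k}\pi x^{2k-1}\int_0^\infty A_1^2\,u^{\alpha-k}\chi_{x^2}(u)\,du.$$

As $x\to0$ we have $\|h_1\|\to0$. So the integral over $[1,\infty)$ stays bounded, and $A_1\to a_1$ uniformly on $[0,1]$. Since $a_1(0)\neq0$,
$$|y|\asymp x^{2k-1}\int_0^1u^{\alpha-k}\chi_{x^2}\,du\asymp x^{2k-1}\int_{x^2}^1u^{\alpha-k}du.$$
This is the stated behaviour at $0$.

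### 5.3 Large $x$

Put $\epsilon=x^{-2/(2k+1)}$, $N=\epsilon^{-k}=x\sqrt\epsilon$ and $z=-\epsilon\xi$. Primes now denote $d/d\xi$, and "const" may depend on $x$. Then
$$\Phi_{11}=\text{const}\cdot\varphi e^\theta,\qquad\varphi(\xi)=A_1(N^2\xi),\qquad\theta'=\frac\alpha{2\xi}+\frac{Nk}{\xi^{k+1}}.$$
By (5.3), $b=\text{const}\cdot\xi^{-k-1}\beta(\xi)$, where $\beta$ is monic of degree $k$ with positive coefficients. Its coefficient of $\xi^{k-1}$ is $-y/(2x\epsilon)$. We shall determine $\beta$ up to $O(1/N)$.

**The zeros of $\varphi$.** By (5.2), $G$ does not vanish for $\xi\notin(0,\infty)$. So the zeros $\xi_j$ of $\varphi$ are positive. Since $\varphi$ has order at most $1/2$, Hadamard's theorem gives
$$S:=-\frac{\varphi'}{N\varphi}=\frac1N\sum_j\frac1{\xi_j-\xi}.$$

Up to a constant, $b$ is the Wronskian of $\Phi_{11}$ and $\Phi_{12}$, both of which continue analytically across the cut. Hence
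$$\text{const}\cdot\frac{\beta}{\xi^{k+1}G}=-2NS+2\theta'-\frac{G'}G.\tag{5.4}$$
The Wronskian also shows that the zeros $\xi_j$ are simple, and that $\varphi''/\varphi'+2\theta'=b'/b$ at each of them. This determines the residues of $\varphi''/\varphi$, and we obtain
$$S^2-\frac{S'}N=\frac{\varphi''}{N^2\varphi}=\sum_j\frac{\kappa_j}{\xi_j-\xi},\qquad\kappa_j=\frac{2k}{N\xi_j^{k+1}}+\frac{e_j}{N^2\xi_j},\tag{5.5}$$
where $e_j=\alpha+k+1-\xi_j\beta'(\xi_j)/\beta(\xi_j)\in[\alpha+1,\alpha+k+1]$.

To justify the last equality in (5.5), fix $x$. The difference of its two sides is entire and is $O(D+D^2)$, where $D=\sum|\xi_j-\xi|^{-1}$. The square root of its modulus is subharmonic, and by (3.6) its mean over large discs tends to $0$. So the difference vanishes.

**A priori bounds.** By (c), $-\xi\varphi''/\varphi\to N^2/4$ as $\xi\to-\infty$. Hence $\sum\kappa_j=1/4$. At $\xi=-1$, (5.5) gives $S^2\le S/N+1/4$, so $S(-1)=O(1)$.

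Put $\nu_i=N^{-1}\sum_j\xi_j^{-i}$. Then $2k\nu_{k+1}\le1/4$. For $1\le i\le k$ we have $\xi_j^{-i}\le\xi_j^{-k-1}+2/(1+\xi_j)$, so these $\nu_i$ are bounded too. It follows that $2k\nu_{k+1}=1/4+O(1/N)$.

On compact subsets of $\Omega=\mathbb C\setminus[0,\infty)$, $S$ and $S'$ are bounded uniformly in $N$. So is $G'/G$, because $G$ is the Stieltjes transform of a positive measure.

**An approximate square.** Insert into (5.5) the identity
$$\frac{\xi^{k+1}}{\xi_j^{k+1}(\xi_j-\xi)}=\frac1{\xi_j-\xi}-\sum_{i=1}^{k+1}\frac{\xi^{i-1}}{\xi_j^i}.$$
Completing the square gives, locally uniformly in $\Omega$,
$$(k-\xi^{k+1}S)^2=W+O(1/N),\qquad W(\xi)=k^2-2k\sum_{i=1}^{k+1}\nu_i\xi^{k+i}.$$
Multiplying (5.4) by $\xi^{k+1}/2N$ and squaring, we get
$$\text{const}\cdot\beta^2/G^2=W+O(1/N).\tag{5.6}$$

For large $N$, $W$ lies in a compact family of polynomials of degree $2k+1$. Each equals $k^2$ at $0$ and has negative derivative on $(0,\infty)$. So $W$ has exactly one root $q$ in $[0,\infty)$; it is simple, and $q\asymp1$. The other $2k$ roots stay in a fixed compact subset of $\Omega$. Surround that set by a fixed contour in $\Omega$.

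Integrate $\xi^m$ against the logarithmic derivatives of both sides of (5.6) along this contour. The case $m=0$ shows that all $2k$ roots of $\beta^2$ lie inside. The cases $1\le m\le2k$ show that their power sums agree, up to $O(1/N)$, with those of the enclosed roots of $W$. By Newton's identities,
$$W=\tfrac14(q-\xi)\beta^2+O(1/N)\quad\text{coefficientwise}.$$

Now $W\equiv k^2$ modulo $\xi^{k+1}$, and $\beta(0)>0$. So, up to $O(1/N)$, $\beta$ is the Taylor polynomial of degree $k$ of $2k(q-\xi)^{-1/2}$:
$$\beta(\xi)=2k\sum_{j=0}^k\gamma_j\,q^{-j-1/2}\xi^j+O(1/N).$$
Since $\beta$ is monic, $q=(2k\gamma_k)^{2/(2k+1)}+O(1/N)$. The next coefficient gives
$$-\frac y{2x\epsilon}=\frac{\gamma_{k-1}}{\gamma_k}\,q+O(1/N)=\frac{2k}{2k-1}\,q+O(1/N).$$
This is (1.2), and the theorem is proved. ∎
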